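# A short proof that the rotation number of a noisy Arnold map is differentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marangio, Sedro, Galatolo, Di Garbo and Ghil proved that the rotation number of an Arnold map with uniform additive noise is differentiable at every mixing parameter, even when the map is not invertible. We give a short proof that takes place entirely in $L^1$. The parameter enters the transfer operator only through two limits of integration, so the fundamental theorem of calculus supplies every estimate needed. The proof assumes only uniqueness of the stationary measure, and it gives $C^1$ dependence of the stationary density in $L^1$. We also prove their computer-assisted mixing result by hand, and we give a hand-checkable example of a non-monotone rotation number.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$. Fix $\xi>0$ and put $\eta=\xi/2$. Let $T:\mathbb T\to\mathbb T$ be a nonsingular Borel map, meaning that preimages of null sets are null. Consider the Markov chain
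$$X_{n+1}=T(X_n)+\tau+\Omega_n,$$
where $\tau\in\mathbb R$ and the $\Omega_n$ are independent and uniform on $[-\eta,\eta]$.

The *Arnold map* with parameter $\epsilon\ge0$ is the map $T$ with lift
$$G(x)=x-\frac{\epsilon}{2\pi}\sin 2\pi x .$$
It is nonsingular because it has finitely many critical points. The *rotation number* is $\rho(\tau)=\lim \tilde X_n/n\in\mathbb R$, where $\tilde X_n$ is the lifted chain.

Write $\|\cdot\|$ for the norm of the real space $L^1=L^1(\mathbb T)$ and for the corresponding operator norm. Let $V=\{v\in L^1:\int v=0\}$. Let $T_*:L^1\to L^1$ be the push-forward, and put $R_tf(x)=f(x-t)$. One step of the chain acts on densities by
$$L_\tau f=\frac1\xi\int_{\tau-\eta}^{\tau+\eta}R_tT_*f\,dt. \tag{1}$$
This operator is positive and preserves integrals, so $\|L_\tau\|=1$ and $L_\tau V\subset V$. One step of the chain also sends every finite signed measure into $L^1$. In particular, every stationary measure has a density.

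We will use the standard observation
$$L_\tau f=f\quad\Longrightarrow\quad L_\tau f^{\pm}=f^{\pm}. \tag{2}$$
Indeed, positivity gives $L_\tau f^\pm\ge f^\pm$, and both sides have the same integral.

Define
$$U=\{\tau:\ I-L_\tau\text{ is injective on }V\}.$$
By (2), $\tau\in U$ exactly when there is at most one stationary probability measure.

Call $\tau$ *mixing* if $\|L_\tau^nv\|\to0$ for all $v\in V$. In [1] this is required only for $v$ of bounded variation, which is equivalent because such $v$ are dense in $V$. Every mixing parameter belongs to $U$.

### Previous results

Zmarrou and Homburg [2] proved that $\rho$ is smooth in the diffeomorphism case $\epsilon<1$.

The main theorem of Marangio, Sedro, Galatolo, Di Garbo and Ghil [1, Propositions 16 and 17, Corollary 18] covers every $\epsilon$. It says that at a mixing parameter the stationary measure is differentiable in the norm
$$\|\nu\|_W=\sup\Big\{\int h\,d\nu:\ |h|\le1,\ \operatorname{Lip}h\le1\Big\},$$
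and that $\rho$ is differentiable there, with a resolvent formula for the derivative. The proof verifies the hypotheses of a theorem of Galatolo and Giulietti [3], using convolution estimates that link the $BV$, $L^1$ and $W$ norms.

With computer assistance, [1] also proves two statements for $\epsilon=1.4$:

- For $\xi=0.1$, every $\tau\in[0.75,0.8]$ is mixing (Proposition 27). A footnote extends this to $[0.7,0.8]$, citing more than 300 certified estimates.
- For $\xi=0.01$, $\rho$ is not monotone on $[0.707,0.716]$ (Proposition 29).

Other general linear response theorems are due to Hairer and Majda [4], Galatolo and Sedro [5], and Antown, Froyland and Galatolo [6]. Section 4 compares them with the present proof.

### Results

Define $D_\tau:L^1\to V$ by
$$D_\tau=\frac1\xi\,(R_{\tau+\eta}-R_{\tau-\eta})\,T_* .$$

**Theorem 1.** *Let $T$ be nonsingular.*

**(a)** *The set $U$ is open. For $\tau\in U$, the operator $I-L_\tau$ has a bounded inverse on $V$, and there is exactly one stationary density $f_\tau$. The map $\tau\mapsto f_\tau$ is $C^1$ from $U$ to $L^1$, and*
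$$\partial_\tau f_\tau=(I-L_\tau)^{-1}D_\tau f_\tau .$$

**(b)** *Suppose that $T$ has a lift $x+\varphi(x)$ with $\varphi$ continuous and $1$-periodic. For $\tau\in U$ and every initial point, the rotation number exists almost surely and equals $\rho(\tau)=\tau+\int\varphi f_\tau$. Hence $\rho\in C^1(U)$, and*
$$\rho'(\tau)=1+\int_{\mathbb T}\varphi\cdot(I-L_\tau)^{-1}D_\tau f_\tau\,dx. \tag{3}$$

**(c)** *If $T$ is Lipschitz and $\tau\in U$, then $I-L_\tau$ also has a $\|\cdot\|_W$-bounded inverse on the signed measures of total mass zero.*

All three parts apply to every Arnold map. Since $\|\cdot\|_W\le\|\cdot\|$, Theorem 1 contains the main theorem of [1], up to two corrections to its wording that are explained in Section 4. The hypothesis is weaker, the convergence is stronger, and the derivative is continuous.

**Theorem 2.** *Let $T$ be the Arnold map.*

**(a)** *If $\epsilon=1.4$ and $\xi\ge0.1$, then $U=\mathbb R$, so $\rho\in C^1(\mathbb R)$. Every $\tau$ with $\operatorname{dist}(\tau,\mathbb Z)\le0.3$ is mixing. This includes all $\tau\in[0.7,0.8]$.*

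**(b)** *If $\epsilon=4.6$ and $0<\xi\le0.04$, then $0.3$, $0.7$ and $1.3$ are mixing parameters, and*
$$\rho(0.3)=1,\qquad \rho(0.7)=0,\qquad \rho(1.3)=2 .$$
*So $\rho$ is not monotone. If $\xi=0.04$, then moreover $U=\mathbb R$, and $\rho'<0$ on some subinterval of $(0.3,0.7)$.*

Part (a) contains the mixing result of [1]. Part (b) proves the conclusion of [1] that $\rho$ need not be monotone, but at different parameters. We do not reprove the numerical example $(\epsilon,\xi)=(1.4,0.01)$, on which the differentiability theorem does not depend.

## 2. Proof of Theorem 1

We use two textbook theorems [7, Theorems 4.26 and 6.6].

- *Kolmogorov–Riesz.* A bounded set $B\subset L^1(\mathbb T)$ is relatively compact if $\sup_{g\in B}\|R_hg-g\|\to0$ as $h\to0$.
- *Fredholm alternative.* If $K$ is a compact operator on a Banach space and $I-K$ is injective, then $I-K$ has a bounded inverse.

### Proof of (a)

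For each $f\in L^1$, the integrand in (1) is a continuous $L^1$-valued function of $t$. By the fundamental theorem of calculus, $\tau\mapsto L_\tau f$ is $C^1$. Since $\|D_\tau\|\le2/\xi$, we obtain
$$\frac{d}{d\tau}L_\tau f=D_\tau f,\qquad \|L_\sigma-L_\tau\|\le\frac2\xi|\sigma-\tau|. \tag{4}$$

Now $R_hL_\tau=L_{\tau+h}$, so (4) gives $\|R_hL_\tau-L_\tau\|\le2|h|/\xi$. Thus $L_\tau$ is compact by Kolmogorov–Riesz. By the Fredholm alternative, $U$ is the set of $\tau$ for which
$$Z_\tau=(I-L_\tau)^{-1}:V\to V$$
exists and is bounded. Invertible operators form an open set on which inversion is continuous. So, by (4), $U$ is open and $Z_\tau$ is norm-continuous on $U$.

For $\tau\in U$ put $f_\tau=1+Z_\tau(L_\tau1-1)$. This is a fixed vector of $L_\tau$ with integral $1$, and it depends continuously on $\tau$. It is the only such vector, by the definition of $U$. By (2) it therefore equals $f_\tau^+/\int f_\tau^+$, so it is nonnegative.

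For $\sigma,\tau\in U$, stationarity gives $(I-L_\sigma)(f_\sigma-f_\tau)=(L_\sigma-L_\tau)f_\tau$. Hence, as $\sigma\to\tau$,
$$\frac{f_\sigma-f_\tau}{\sigma-\tau}
=Z_\sigma\,\frac{L_\sigma f_\tau-L_\tau f_\tau}{\sigma-\tau}
\ \longrightarrow\ Z_\tau D_\tau f_\tau\quad\text{in }L^1. \tag{5}$$
The limit is continuous in $\tau$, because $Z_\tau$ and $f_\tau$ are continuous and $D_\tau$ is uniformly bounded and strongly continuous. ∎

### Proof of (b)

We recall Breiman's argument [8]. For $h\in C(\mathbb T)$, the function
$$Ph(x)=\frac1\xi\int_{-\eta}^{\eta}h(T(x)+\tau+t)\,dt$$
is continuous. The variables $h(X_{j+1})-Ph(X_j)$ are bounded martingale differences, so their averages tend to $0$ almost surely.

Apply this to a countable dense set of $h$. Almost surely, every weak limit point $\nu$ of the measures $\frac1n\sum_{j<n}\delta_{X_j}$ satisfies $\int h\,d\nu=\int Ph\,d\nu$ for all $h$, so it is stationary. These measures therefore converge to $f_\tau\,dx$. Together with the law of large numbers for $\Omega_j$, this gives
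$$\frac{\tilde X_n-\tilde X_0}{n}=\tau+\frac1n\sum_{j<n}\varphi(X_j)+\frac1n\sum_{j<n}\Omega_j\ \longrightarrow\ \tau+\int\varphi f_\tau .$$
Formula (3) now follows from (a). ∎

### Proof of (c)

If $h$ is Borel and $|h|\le1$, then $|Ph|\le1$ and $\operatorname{Lip}(Ph)\le2\operatorname{Lip}(T)/\xi$. By duality,
$$\|L_\tau\nu\|\le C\|\nu\|_W,\qquad C=\max\{1,\,2\operatorname{Lip}(T)/\xi\}.$$
For $\nu$ of mass zero, the measure
$$\mu=\nu+Z_\tau L_\tau\nu \tag{6}$$
solves $(I-L_\tau)\mu=\nu$ and satisfies $\|\mu\|_W\le(1+C\|Z_\tau\|)\|\nu\|_W$. It is the only solution of mass zero, because a fixed measure of mass zero lies in $V$. ∎

## 3. Proof of Theorem 2

### A criterion for uniqueness and mixing

Fix $\tau$. For $x,y\in\mathbb T$, write $x\to y$ if $\operatorname{dist}(T(x)+\tau,\,y)<\eta$. A *path* of length $n\ge1$ is a chain of $n$ arrows.

**Lemma 3.** *Let $T$ be nonsingular and $C^1$, and put $N=\{x:|T'(x)|<1\}$. Suppose that some point $p$ can be reached by a path from every point of $N$. Then $\tau\in U$. If also the lengths of the paths from $p$ to $p$ have greatest common divisor $1$, then $\tau$ is mixing.*

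*Proof.* We first show that $p$ can be reached from every $x\in\mathbb T$. In the lift, the endpoints of the paths of length $n$ from $x$ form an open interval $A_n$. If some $A_n$ meets $N$ modulo $1$, we are done. Otherwise $|T'|\ge1$ on each $A_n$, and $T'$ has constant sign there. Then $|A_{n+1}|\ge|A_n|+\xi$, so $A_n$ eventually covers the circle.

Write $L=L_\tau$. For every $f\in L^1$, the function $Lf$ is continuous, being a moving average of $T_*f$. If $f\ge0$, then $Lf(y)$ is at least $1/\xi$ times the integral of $f$ over the open set $\{x:x\to y\}$. Consequently,
$$f\ge0\text{ continuous},\quad f(x)>0,\quad x\to y\qquad\Longrightarrow\qquad Lf(y)>0. \tag{7}$$

*Uniqueness.* Suppose that $0\ne v\in V$ and $Lv=v$. Then $v$ is continuous and takes both signs. By (2), both $v^+$ and $v^-$ are fixed. By (7), both are positive at $p$, which is impossible.

*Mixing.* Let $v\in V$. The norms $\|L^nv\|$ decrease to some $\ell\ge0$. Since $L$ is compact, the sequence $L^nv$ has a limit point $w\in V$, and $\|L^mw\|=\ell$ for all $m\ge0$. Replacing $w$ by $Lw$, we may assume that $w$ is continuous.

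If $\ell>0$, choose $x,y$ with $w(x)>0>w(y)$. Every large integer is the length of a path from $p$ to $p$. So there are paths of one common length $m$ from $x$ to $p$ and from $y$ to $p$. By (7), both $L^mw^+$ and $L^mw^-$ are positive near $p$. Hence
$$\ell=\|L^mw\|<\|L^mw^+\|+\|L^mw^-\|=\|w\|=\ell,$$
a contradiction. ∎

### Two facts about the Arnold map

First, $G$ is odd, so $x\mapsto-x$ conjugates the chains with parameters $\tau$ and $-\tau$. Adding $1$ to $\tau$ does not change the chain on $\mathbb T$. Both operations preserve $U$ and the set of mixing parameters, and
$$\rho(-\tau)=-\rho(\tau),\qquad\rho(\tau+1)=\rho(\tau)+1. \tag{8}$$

Second, $G'(x)=1-\epsilon\cos2\pi x$, so $N=\{x:0<\cos2\pi x<2/\epsilon\}$. The function $G$ is convex on $[0,\frac12]$. For $\epsilon>1$ its minimum there is
$$m_\epsilon=\frac{\arccos(1/\epsilon)-\sqrt{\epsilon^2-1}}{2\pi}.$$

Below, $\approx$ denotes an error smaller than $10^{-4}$.

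### Proof of Theorem 2(a)

Here $N=(-\frac14,\frac14)$. We have
$$G(0)=0,\qquad m_{1.4}\approx-0.0326,\qquad G(0.27)\approx0.0489 .$$
By convexity and oddness, $|G|<0.05\le\eta$ on $[-0.27,0.27]$. Therefore, for every $\tau$,
$$x\to\tau\qquad\text{for all }x\in[-0.27,0.27]. \tag{9}$$
Lemma 3 with $p=\tau$ gives $U=\mathbb R$.

For mixing, by symmetry it suffices to treat $0\le\tau\le0.3$. If $\tau\le0.27$, then (9) gives $\tau\to\tau$, and Lemma 3 applies. This already covers the interval $[0.75,0.8]$ of [1, Proposition 27].

Now let $0.27\le\tau\le0.3$. The function $G$ increases on this interval, and
$$G(0.3)\approx0.0881,\quad G(0.36)\approx0.1883,\quad G(0.5)=0.5,\quad G(0.76)\approx0.9824 .$$
In each row of the following table, $y$ is at distance less than $0.05$ from $G(x)+\tau$, so $x\to y$.

| $x$ | interval containing $G(x)+\tau$ | $y$ |
|---|---|---|
| $\tau$ | $[0.318,\ 0.389]$ | $0.36$ |
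| $0.36$ | $[0.458,\ 0.489]$ | $0.5$ |
| $0.5$ | $[0.770,\ 0.800]$ | $0.76$ |
| $0.76$ | $[1.252,\ 1.283]$ | $1.25$ |

Modulo $1$, both $0.76$ and $1.25$ lie in $[-0.27,0.27]$. By (9), each has an arrow to $\tau$. So there are paths from $\tau$ to $\tau$ of lengths $4$ and $5$, and Lemma 3 gives mixing. ∎

### Proof of Theorem 2(b)

The value $\epsilon=4.6$ is chosen so that the two critical values nearly coincide modulo $1$. Put
$$b=\frac{\arccos(10/23)}{2\pi}\approx0.1784,\qquad J=(b,\tfrac14).$$
Then $N=J\cup(-J)$. We have
$$G(b)\approx-0.4809,\qquad G(\tfrac14)\approx-0.4821,\qquad m_{4.6}\approx-0.4995 .$$
Convexity and oddness give
$$G(J)\subset(-0.5,-0.48),\qquad G(-J)\subset(0.48,0.5). \tag{10}$$

Take $\tau=0.7$. By (10), the noiseless map $T+\tau$ sends $N$ into the compact arc $K=[0.18,0.22]\subset J$. Since $\max_K|G'|<1$, it is a contraction of $K$ into itself. Let $p$ be its fixed point in $K$.

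The noiseless orbit of each point of $N$ converges to $p$. Following this orbit and then making one small jump gives a path to $p$. Also $p\to p$. By Lemma 3, the parameter $0.7$ is mixing.

Since $\eta\le0.02$, (10) also gives, in $\mathbb R$,
$$G(J)+0.7+[-\eta,\eta]\subset(0.18,0.24)\subset J. \tag{11}$$
A lifted orbit that starts in $J$ thus stays in $J$, so $\rho(0.7)=0$. By symmetry and (8), the parameters $0.3$ and $1.3$ are mixing, with rotation numbers $1$ and $2$.

Finally, let $\xi=0.04$. For every $\tau$, (10) shows that $x\to\tau+\frac12$ for all $x\in N$. So $U=\mathbb R$ by Lemma 3, and $\rho\in C^1(\mathbb R)$ by Theorem 1. By the mean value theorem, $\rho'=-5/2$ at some point of $(0.3,0.7)$. Hence $\rho'<0$ near that point. ∎

## 4. Comparison with earlier work

### Two corrections to the statement in [1]

We refer to the arXiv version.

**The kernel.** In the notation of [1], with $T_0=T+\tau$, our operator is
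$$D_\tau f=\frac{\delta_{\xi/2}-\delta_{-\xi/2}}{\xi}*L_{T_0}f .$$
The formula printed in [1] has the kernel $(\delta_{-\xi}-\delta_\xi)/(2\xi)$ instead. Its width corresponds to noise on $[-\xi,\xi]$. Its sign comes from using $L_0-L_\delta$ in place of $L_\delta-L_0$.

Theorem 2(b) confirms the sign in (3). By (11), $J$ remains a trap for $\tau$ near $0.7$, so $\rho'(0.7)=0$. The opposite sign would give $2$.

The observable used in [1] is $\tau+\varphi$ rather than $\varphi$. This makes no difference in (3), since $\partial_\tau f_\tau$ has integral zero.

**The resolvent in the $W$ norm.** Proposition 16 of [1] asserts the conclusion of Theorem 1(c) for every nonsingular $T$ at a mixing parameter. This particular assertion needs some regularity of $T$, which Arnold maps have.

For a counterexample, take $\tau=0$ and $\xi=\frac34$. Let $T(x)=x$ on $[0,\frac12)$ and $T(x)=\frac32-x$ on $[\frac12,1)$. Any two transition densities share mass at least $\frac23$, so $L_0$ contracts $V$ and the chain is mixing.

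The measures $\nu_n=\delta_{1/2-1/n}-\delta_{1/2+1/n}$ tend to $0$ in the $W$ norm. However, $L_0\nu_n$ tends in $L^1$ to the nonzero difference $w$ of the noise densities centred at $\frac12$ and at $0$. By (6), $(I-L_0)^{-1}\nu_n\to Z_0w\ne0$.

### What is simpler

The proof of Theorem 1(a) uses one norm and one calculation, namely (4). That calculation gives the compactness of $L_\tau$, the continuity of the resolvent, and the derivative. No iterate of $L_\tau$ appears. Each of the earlier routes needs more.

- The proofs in [1, 3] and the framework of [5] use a scale of three spaces. They require regularity bounds on the stationary densities, convergence to equilibrium, and a separate stability argument before differentiating.
- The theorem of [4] assumes a spectral gap on $C^1$ observables, which would first have to be derived from mixing. It uses a second norm to absorb a loss of one derivative, and it proves continuity of the stationary measure separately. Its conclusion concerns one $C^1$ observable at a time.
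- The closest argument is [6, Theorem 2.2], which works in the single space $L^2$. It derives exponential contraction from mixing, transfers it to nearby operators, proves stability, and then differentiates. It assumes $\|L_{\tau+h}-L_\tau\|_{L^2\to L^2}=O(h)$.

The last assumption fails for Arnold maps with $\epsilon\ge1$ and $\xi<1$. To see this, let $f$ be the indicator of an arc of length $c\sqrt h$ around a critical point, with $c$ so small that the image of the arc has length at most $h/2$. For small $h$, we have $|(L_{\tau+h}-L_\tau)f|=c\sqrt h/\xi$ on an arc of length $h/2$. So the operator norm on $L^2$ is at least a constant times $h^{3/4}$. In $L^1$, by contrast, $\|T_*\|=1$ whether or not $T$ has critical points.

### Credit for the ingredients

The algebraic identity in (5) is the classical perturbation identity for stationary distributions, which goes back at least to Schweitzer [9]. Compactness of $L_\tau$ on $L^1$ is known and is usually obtained through $BV$; see [3] and [10, Theorem B].

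The second half of Lemma 3 is the classical argument from irreducibility and aperiodicity. Invariant sets for bounded noise are studied in [2]. Amplification of noise by expansion is used to prove ergodicity of strongly expanding circle maps in [11, 12].

What is new here is the reduction of the main theorem of [1] to (4) and (5), the stronger form given in Theorem 1, and the computer-free Theorem 2.
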